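\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\linedef}[1]{\textsf{#1}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
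\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Honda--Tate theorem for noncommutative K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transcendental part of the Weil polynomial of any
noncommutative K3 surface over a finite field satisfies Taelman's
conditions, and that its point counts are integers. Conversely, in
characteristic $p\geq5$, every polynomial of degree at most $22$
satisfying these conditions comes from a noncommutative K3 surface
after a finite extension, except possibly when the degree is $22$ and
the discriminant is ramified at $p$. No commutative K3 surface reaches
degree $22$. We construct the required categories, of unbounded
discriminant, by deforming a supersingular K3 surface together with
its Hilbert square.
\end{abstract}

\maketitle

\section*{Introduction}

A \linedef{noncommutative K3 surface} over a field is an admissible
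subcategory $\CC\subset\Db(X)$, with $X$ smooth and projective, whose
Serre functor is $[2]$ and whose Hochschild cohomology has dimensions
$1,22,1$ in degrees $0,2,4$ and vanishes otherwise. The basic example
is the Kuznetsov component of a cubic fourfold. Over $\F_q$, with
$q=p^a$, Auel and Petok~\cite{AP} consider the part $\Ht(\CC)$ of the
$\ell$-adic Mukai realization of $X$ cut out by $\CC$, and the
polynomial
\[
L_{\Ht(\CC)}(T)=\det\bigl(1-TF\mid \Ht(\CC)\bigr)
\]
of the Frobenius $F$. From it they define a zeta function, whose point
counts are
\begin{equation}\label{eq:count}
|\CC(\F_{q^n})|=1+q^{2n}+q^n\bigl(\tr(F^n\mid\Ht(\CC))-2\bigr).
\end{equation}
They call $\CC$ an \linedef{$\ell$-adic} noncommutative K3 surface if
$\Ht(\CC)$ has a trivial summand $\Q_\ell^2$. Its Weil polynomial is
then $L_\CC=L_{\Ht(\CC)}/(1-T)^2$. Their problem ``Honda for
noncommutative K3s'' has two parts: to find necessary conditions on
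$L_\CC$, and to decide whether these conditions are sufficient.

In this paper we treat both parts, the second up to a finite extension
of the base field. Write $L_{\CC,\mathrm{trc}}$ for the polynomial
obtained from $L_{\Ht(\CC)}$ by removing all cyclotomic factors.
Following \cite{Tae}, but with no bound on the degree, we call a
nonconstant $P=\prod(1-\gamma_iT)\in\Q[T]$ a \linedef{Taelman
polynomial} over $\F_q$ if:
\begin{enumerate}
\item every $\gamma_i$ has complex absolute value $1$, and none is a
root of unity;
\item $P\in\Z[1/p][T]$;
\item for some $h\geq1$, the \linedef{height}, exactly $h$ of the
$\gamma_i$ have negative $p$-adic valuation, and for each of these
$v_p(\gamma_i)=-a/h$;
\item $P=Q^e$ with $Q$ irreducible over $\Q$, and the $\gamma_i$ of
negative valuation are conjugate over $\Q_p$.
\end{enumerate}
We put $P^{(m)}=\prod(1-\gamma_i^mT)$.

\begin{theoremintro}\label{thm:necessary}
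Let $\CC$ be a noncommutative K3 surface over any finite field $\F_q$.
Then $L_{\Ht(\CC)}$ has degree $24$, does not depend on $\ell$, and
lies in $q^{-1}\Z[T]$. The factor $L_{\CC,\mathrm{trc}}$ is either $1$
or a Taelman polynomial. All the point counts $|\CC(\F_{q^n})|$ are
integers.
\end{theoremintro}

In particular, $\deg L_{\CC,\mathrm{trc}}\leq22$ for an $\ell$-adic
noncommutative K3 surface. Our main result is the converse.

\begin{theoremintro}\label{thm:honda}
Let $p\geq5$ and let $P$ be a Taelman polynomial over $\F_q$ of degree
at most $22$. If $\deg P=22$, assume that $v_p(P(1)P(-1))$ is even.
Then there are $m\geq1$ and an $\ell$-adic noncommutative K3 surface
$\CC$ over $\F_{q^m}$ with
\[
L_\CC(T)=P^{(m)}(T)\,(1-T)^{22-\deg P}.
\]
\end{theoremintro}

The essential case is degree $22$, which Auel and Petok call
\linedef{purely transcendental}. A K3 surface, twisted or not, never
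has such a polynomial, because it has an ample class. Nor do cubic
fourfolds, or any finite list of polarized families, suffice. Indeed,
$P(1)P(-1)$ is the discriminant of the primitive cohomology up to
squares, so one family accounts for only one imaginary quadratic field
$\Q(\sqrt{-P(1)P(-1)})$. For cubic fourfolds this field is
$\Q(\sqrt{-3})$. Theorem~\ref{thm:honda} covers every such field that
is unramified at $p$. It also yields purely transcendental categories
of every height $1\leq h\leq11$ (Corollary~\ref{cor:heights}), whereas
a K3 surface of finite height has $h\leq10$.

The categories come from the following construction. For a K3 surface
$S$, let $2\delta$ be the class of the exceptional divisor on the
Hilbert square $S^{[2]}$. We use the same letter for a divisor class
on $S$ and the class it induces on $S^{[2]}$.

\begin{theoremintro}\label{thm:family}
Let $S$ be a K3 surface over $k=\overline{\F}_p$, with $p$ odd. Let
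$H$ be a divisor class with $H^2\equiv2\pmod4$ such that
$\xi=H-\delta$ is ample on $S^{[2]}$. Let $\mathcal M\to U$ be a
smooth polarized family over a smooth $k$-variety, with fiber
$(S^{[2]},\xi)$ at $b\in U(k)$. Then $b$ has a Zariski neighborhood
$U^\circ$ such that for every $x\in U^\circ(k)$ there is a
noncommutative K3 surface $\CC$ with
\[
\Ht(\CC)\cong\Q_\ell\oplus H^2(\mathcal M_x,\Q_\ell(1))
\]
as Galois modules over some finite field of definition.
\end{theoremintro}

Theorem~\ref{thm:honda} does not settle the problem over a fixed
field, since we have no control on $m$. It also leaves open the
characteristics $2$ and $3$, and the polynomials of degree $22$ with
$v_p(P(1)P(-1))$ odd. We do not address the ``Tate'' half of the
problem.

For K3 surfaces, conditions (1)--(4) were established by
Taelman~\cite{Tae}, building on work of Artin, Mazur, Yu and Yui. He
realized every Taelman polynomial of degree at most $20$ after a
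finite extension, assuming semistable reduction, and Ito~\cite{Ito}
removed that assumption for $p\geq7$. In that range,
Theorem~\ref{thm:honda} is therefore not new. For recent work on K3
surfaces over a fixed field, see \cite{AS}. Auel and Petok proved
integrality of point counts for the categories of cubic fourfolds. Our
proof of Theorem~\ref{thm:necessary} uses topological periodic
homology in the manner of Tabuada~\cite{Tab} and Antieau and
Bragg~\cite{AB}.

Over $\C$, the idea of deforming $\Db(S)$ along with a Hilbert scheme
is due to Markman and Mehrotra~\cite{MM}; see \cite{BoMS} for a survey
of related constructions. It rests on a calculation found by them and
by Addington~\cite{Add}, which we need in characteristic $p$ for
Hilbert schemes of arbitrarily many points. As in \cite{Tae}, we
obtain Hodge structures with complex multiplication from a theorem of
Bayer-Fluckiger; for complex hyperk\"ahler manifolds this was done in
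\cite{BGS}. In place of a good reduction criterion we use the theorem
of D'Addezio and van Hoften~\cite{DvH} on Hecke orbits. The link
between Hecke orbits and good reduction of K3 surfaces is due to Bragg
and Yang~\cite{BY}.

We prove Theorem~\ref{thm:necessary} in Section~\ref{sec:weil}.
Section~\ref{sec:hilb} carries out Addington's calculation in odd
characteristic. In Section~\ref{sec:deform} we deform the category. In
Section~\ref{sec:embed} we embed the deformed categories in derived
categories of varieties, which gives Theorem~\ref{thm:family}.
Theorem~\ref{thm:honda} is proved in Section~\ref{sec:honda}.
Throughout, categories and functors are dg-enhanced, functors are
derived, and we identify a functor with its kernel or bimodule.

\section{The Weil polynomial of a K3 category}\label{sec:weil}

Let $\CC\subset\Db(X)$ be a noncommutative K3 surface over $\F_q$, and
let $W=W(\F_q)$. The $p$-adic counterpart of $\Ht(\CC)$ is the
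topological periodic homology $\TP_*(\CC)$, with its cyclotomic
Frobenius $\varphi$.

\begin{lemma}\label{lem:TP}
We have $\TP_1(\CC)=0$, and $\TP_0(\CC)$ is a free $W$-module of rank
$24$. With respect to this lattice, the isocrystal
$(\TP_0(\CC)[1/p],\varphi)$ has Hodge slopes $-1,0,1$ with
multiplicities $1,22,1$.
\end{lemma}

\begin{proof}
Since $\CC$ is smooth and proper, $\mathrm{THH}(\CC)$ is a perfect
module over $\mathrm{THH}(\F_q)$. The latter has homotopy ring
$\F_q[u]$ with $u$ in degree $2$, and the cofiber of $u$ on
$\mathrm{THH}(\CC)$ is Hochschild homology. By the Calabi--Yau
property, this has dimensions $1,22,1$ in degrees $-2,0,2$. As these
degrees are even, $\mathrm{THH}_*(\CC)$ is free on $24$ generators of
the same degrees.

The homotopy fixed point and Tate spectral sequences therefore
degenerate. So the generators lift to a basis $x_j$ of
$\mathrm{TC}^-_*(\CC)$ over $W[u,t]/(ut-p)$, and
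$\TP_*(\CC)=\mathrm{TC}^-_*(\CC)[1/t]$. For a smooth and proper
category, Frobenius identifies $\mathrm{THH}(\CC)[1/u]$ with
$\mathrm{THH}(\CC)^{tC_p}$, see \cite{AMN} and \cite[Section~4]{Mat}.
Hence the $\varphi(x_j)$ also form a basis of $\TP_*(\CC)$. Let $2i_j$
be the degree of $x_j$. Since $\varphi(t)=pt$, the basis
$t^{i_j}x_j$ of $\TP_0(\CC)$ is sent to
$p^{i_j}\cdot t^{i_j}\varphi(x_j)$.
\end{proof}

\begin{lemma}\label{lem:compare}
The odd part of $\Ht(\CC)$ vanishes, and for all $n\geq0$,
\[
\tr(F^n\mid\Ht(\CC))=\tr(\varphi^{an}\mid\TP_0(\CC)[1/p])\in\Q.
\]
\end{lemma}

\begin{proof}
Let a kernel $K$ on $X\times X$ act on $\ell$-adic cohomology by
$\mathrm{ch}(K)$ times the Todd class of the source. This differs from
the Mukai vector convention by conjugation with $\sqrt{\mathrm{td}_X}$,
which commutes with $F$. By Riemann--Roch, the supertrace of $K$ is
$\chi(X,\Delta^*K)$. Its supertrace on $\TP_*(X)[1/p]$ is the same
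integer, because $\TP$ is additive and symmetric monoidal on smooth
and proper categories \cite{AMN}.

Let $f$ be the pullback functor of the $q$-power Frobenius of $X$. The
characteristic polynomials $\chi_j$ of $f$ on $H^j(X)$ are rational,
pairwise coprime, and the same in $\ell$-adic and crystalline
cohomology \cite{KM}. By \cite{BMS}, $\TP_0(X)[1/p]$ has a functorial
filtration with graded pieces $H^{2i}_{\mathrm{crys}}(X)(i)[1/p]$, and
$\TP_1(X)[1/p]$ is similarly built from the odd cohomology. (The
spectral sequence degenerates rationally, and the filtrations split
compatibly with $\varphi$, because the $\chi_j$ are coprime.)

Choose $g_n\in\Q[x]$ congruent to $(x/q^i)^n$ modulo $\chi_{2i}$ and
to $0$ modulo $\chi_{2i+1}$, for all $i$. Then $g_n(f)$ acts as $F^n$,
respectively $\varphi^{an}$, on the even part, and as zero on the odd
part. If $e$ is the projection onto $\CC$, both sides of the formula
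(with the even part of $\Ht(\CC)$ on the left) equal the supertrace of
$e\circ g_n(f)$, which is rational. In the same way, $1-g_0$ shows
that the odd part of $\Ht(\CC)$ has the dimension of
$\TP_1(\CC)[1/p]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
By the two lemmas, $L_{\Ht(\CC)}$ is rational of degree $24$ and
independent of $\ell$. Its reciprocal roots are $\ell$-adic units for
every $\ell\neq p$, and have absolute value $1$ by Deligne's theorem.
Their $p$-adic valuations are $a$ times the Newton slopes of
$\TP_0(\CC)[1/p]$.

By Mazur's inequality, the negative Newton slopes have sum at least
$-1$. This gives $qL_{\Ht(\CC)}\in\Z[T]$ and $q^n\tr(F^n)\in\Z$, so
the numbers \eqref{eq:count} are integers. The slopes of each
isoclinic part have integral sum. Hence the negative part, if nonzero,
has slope $-1/h$ and rank $h$ for some $h$. It is then a simple
isocrystal, so $\varphi^a$ lies in a division algebra over $\Q_p$, and
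its eigenvalues are conjugate over $\Q_p$. By Kronecker's theorem,
every noncyclotomic irreducible factor of $L_{\Ht(\CC)}$ has a
reciprocal root of negative valuation. So there is at most one such
factor, up to multiplicity.
\end{proof}

\section{The universal ideal sheaf in characteristic $p$}\label{sec:hilb}

From now on $k=\overline{\F}_p$ with $p$ odd, and $S$ is a K3 surface
over $k$. The Hilbert scheme $S^{[n]}$ is smooth with trivial
canonical bundle \cite{KT}. Let
\[
\Phi_n\colon\Db(S)\to\Db(S^{[n]})
\]
be the functor whose kernel is the universal ideal sheaf
$\mathcal I$. We write superscripts $R$ and $L$ for right and left
adjoints.

\begin{prop}\label{prop:addington}
For every $n\geq2$ we have
$\Phi_n^R\Phi_n\cong\bigoplus_{i=0}^{n-1}\mathrm{id}[-2i]$.
\end{prop}

Over $\C$ this is proved in \cite{Add,MM}. We will need it for $n$
much larger than $p$, where one cannot average over the symmetric
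group to compute $H^*(S^{[n]},\OO)$. We deal with this point first.

\subsection{Cohomology of the structure sheaf}

\begin{lemma}\label{lem:HC}
The Hilbert--Chow morphism $\pi\colon S^{[n]}\to S^{(n)}$ satisfies
$R\pi_*\OO=\OO$.
\end{lemma}

\begin{proof}
The target is normal, and the statement is \'etale local. So it is
enough to show that $G=H^i(Y,\OO)$ vanishes for
$Y=(\mathbb A^2)^{[n]}$ and $i>0$. Away from the cycles supported at
one point, $\pi$ is \'etale locally a product of Hilbert--Chow
morphisms for fewer points. By induction on $n$, the module $G$ is
supported on those cycles. Hence it is a finite module over $k[s,t]$,
where $s=x_1\cdots x_n$ and $t=y_1\cdots y_n$.

Let $\mathbb G_m$ act on $\mathbb A^2$ so that $x,y$ have general
positive weights. This gives a Bia{\l}ynicki-Birula decomposition of
$Y$ into affine cells. Along a cell of positive codimension, the local
cohomology of $\OO$ has strictly positive weights: the coordinates on
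the cell have positive weight, while the normal coordinates have
negative weight and occur with negative exponents. The open cell has
no higher cohomology. So all weights of $G$ are strictly positive.

Trivialize $\omega_Y$ by $\bigwedge dx_i\wedge dy_i$. For $r$ a power
of $p$, let $F_r$ be the $r$-power Frobenius and
$C_r\colon F_{r*}\OO\to\OO$ its trace. Then $C_r((st)^{r-1})=1$, as one
checks where the $n$ points are distinct; this is the splitting of
Kumar and Thomsen~\cite{KT}. Thus
\[
g=C_r\bigl((st)^{r-1}F_r^*g\bigr)\qquad\text{for all }g\in G.
\]
If $g$ has weight $w>0$, then $F_r^*g$ has weight $rw$. For large $r$
this exceeds the weights of a set of generators, so
$F_r^*g\in(s,t)G$. Then $(st)^{r-1}F_r^*g\in(s^r,t^r)G$, and so
$g\in(s,t)G$. By the graded Nakayama lemma, $G=0$.
\end{proof}

\begin{lemma}\label{lem:HO}
The complex $a_n=R\Gamma(S^{[n]},\OO)=R\Gamma(S^{(n)},\OO)$ is
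$\bigoplus_{i=0}^nk[-2i]$. The map $a_n\to a_{n-1}$ induced by adding
a point of $S$ is an isomorphism in degrees less than $2n$.
\end{lemma}

\begin{proof}
We use Deligne's symmetric K\"unneth argument. Cover $S$ by finitely
many affine opens so that any $n$ points lie in one of them, and let
$Y_\bullet$ be the \v Cech nerve. The augmented simplicial scheme
$Y_\bullet^{(n)}\to S^{(n)}$ splits Zariski locally on the target. So
$a_n$ is computed by the cosimplicial vector space
$\Gamma^n\OO(Y_\bullet)$ of symmetric tensors.

Evaluation at the given point splits $\OO(Y_\bullet)$ as $k\oplus J$,
with $J$ homotopy equivalent to $k[-2]$. Therefore
$\Gamma^n\OO(Y_\bullet)=\bigoplus_{i\leq n}\Gamma^iJ$, and adding the
point projects onto the summands with $i<n$. Finally,
$\Gamma^iJ\simeq k[-2i]$. This is the dual of the d\'ecalage formula
$L\mathrm{Sym}^i(k[2])=\Gamma^i(k)[2i]$, which holds in every
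characteristic \cite[I.4.3.2.1]{Ill}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:addington}}

We now follow \cite{Add}. Let $Z\subset S\times S^{[n]}$ be the
universal subscheme. Let $\Phi'$ and $\Phi''$ be the functors with
kernels $\OO$ and $\OO_Z$, so that
$\Phi''(\mathcal E)=\mathcal E^{[n]}$ is the tautological complex.
Write $\Phi=\Phi_n$, and let $R,R',R''$ be the right adjoints of
$\Phi,\Phi',\Phi''$. There are exact triangles $\Phi\to\Phi'\to\Phi''$
and $R''\to R'\to R$.

The nested Hilbert scheme $S^{[n-1,n]}$ has maps $r$, $g$, $f$ to $S$,
$S^{[n-1]}$, $S^{[n]}$. It is the projectivization of the universal
ideal over $S\times S^{[n-1]}$, and also of $\omega_Z$ over
$S\times S^{[n]}$. It has dimension $2n$ \cite{EL}. So two-term
resolutions of the universal ideals present it, in both ways, as the
zero locus of a regular section on a projective bundle. Pushing
forward the two Koszul complexes gives, in any characteristic,
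\[
(r,g)_*\OO=(r,g)_*\OO(-1)=\OO,\qquad (r,f)_*\OO=\OO_Z .
\]
Here $\OO(1)$ is the tautological quotient of the ideal. In particular
$\Phi''=f_*r^*$, and there is a triangle
$r^*\mathcal E(1)\to f^*\mathcal E^{[n]}\to g^*\mathcal E^{[n-1]}$.
Adjunction and Serre duality now give the following kernels on
$S\times S$:
\[
R'\Phi'=\OO\otimes a_n[2],\qquad R'\Phi''=\OO\otimes a_{n-1}[2],
\qquad R''\Phi'=\OO\otimes a_{n-1},
\]
together with a triangle
\begin{equation}\label{eq:triangle}
\OO\otimes a_{n-2}\to R''\Phi''\to\OO_\Delta\otimes a_{n-1}.
\end{equation}

On fibers, the map $R'\Phi'\to R'\Phi''$ is the one in
Lemma~\ref{lem:HO}. So it is an isomorphism on the cohomology sheaves
$\mathcal H^j$ for $j\leq2n-4$. The map $R''\Phi'\to R'\Phi'$ is its
Serre dual, and is an isomorphism on $\mathcal H^j$ for $j\geq0$. It
follows that $R\Phi'=\OO[2]$.

The composite of these two maps factors through $R''\Phi''$. Hence
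\[
\mathcal H^{2i}(R''\Phi'')\to\mathcal H^{2i}(R'\Phi'')=\OO
\]
is split surjective for $0\leq i\leq n-2$. On the subsheaf $\OO$
given by \eqref{eq:triangle} it is a nonzero constant, so its kernel
is $\OO_\Delta$. Also $\mathcal H^{2n-2}(R''\Phi'')=\OO_\Delta$. Thus
the nonzero cohomology sheaves of $R\Phi''$ are $\OO$ in degree $-2$
and $\OO_\Delta$ in degrees $-1,1,\dots,2n-3$.

The map $R\Phi'\to R\Phi''$ is an isomorphism in degree $-2$. So
$R\Phi$ has cohomology sheaves $\OO_\Delta$ in degrees
$0,2,\dots,2n-2$, and no others. It splits because $S$ has no
Hochschild cohomology in odd degree. \qed

\section{Deforming the category with the Hilbert square}\label{sec:deform}

We take the notation of Theorem~\ref{thm:family} and put $M=S^{[2]}$.
From the triangle
$\Phi_2(\mathcal E)\to R\Gamma(\mathcal E)\otimes\OO\to\mathcal E^{[2]}$
we get
\begin{equation}\label{eq:rkc1}
\rk\Phi_2(\mathcal E)=\chi(\mathcal E)-2\rk\mathcal E,\qquad
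c_1(\Phi_2(\mathcal E))=(\rk\mathcal E)\,\delta-c_1(\mathcal E).
\end{equation}

We may replace $U$ by a connected affine \'etale neighborhood of $b$.
By proper base change, we can then extend the $\mu_2$-gerbe of square
roots of $\OO(\delta)$ to a gerbe $\theta$ on $\mathcal M$. Let
$\mathcal G$ be a generator of the category of $\theta$-twisted
perfect complexes. For instance, take a twisted vector bundle
\cite{dJ} tensored with a sum of powers of the polarization. Its dg
endomorphism algebra $B$ is smooth and proper over $\OO(U)$.

Let $R=\widehat\OO_{U,b}$. A subscript $0$ denotes the fiber at $b$.
Consider
\[
\Phi=\Phi_2\otimes\OO(\delta/2)\colon\Db(S)\to\Db(M,\theta)=\Perf(B_0).
\]
By Proposition~\ref{prop:addington}, $\Phi$ is conservative, even on
unbounded complexes. So $\Phi^L\mathcal G_0$ generates $\Db(S)$. Let
$A_0$ be its dg endomorphism algebra. We obtain a homomorphism
$B_0\to A_0$ for which $\Phi^L$ is extension of scalars and $\Phi$ is
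restriction of scalars. Since $\Phi^L=\Phi^R[2]$, we have
\begin{equation}\label{eq:spherical}
A_0\otimes_{B_0}A_0\cong A_0\oplus A_0[2].
\end{equation}
The multiplication map to $A_0$ is nonzero, so it is a multiple of the
first projection. Its fiber $\Omega$ is therefore $A_0[2]$. We will
deform the homomorphism $B_0\to A_0$, keeping the given deformation of
its source.

\begin{lemma}\label{lem:rigid}
Let $A$ be a dg $R$-algebra, perfect over $R$, with fiber $A_0$. Then
$\HH^*(A/R)$ is free and reduces to $\HH^*(A_0)$. Let $K$ be an
$A$-bimodule, perfect over $R$. If $K_0$ is a finite sum of even
shifts of $A_0$, then $K$ is the sum of the same shifts of $A$.
\end{lemma}

\begin{proof}
The complex $\RHom(A,K)$ of bimodule maps is derived complete. Its
formation commutes with $-\otimes_Rk$, because $R$ is regular. Its
fiber is finite dimensional and lies in even degrees. So it is a sum
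of even shifts of finite free modules. Taking $K=A$ gives the first
claim. In general, every map $A_0[2i]\to K_0$ lifts, and a lift of an
isomorphism is an isomorphism.
\end{proof}

\subsection{The obstruction vanishes}

We use the standard fact that the trace of the obstruction to lifting
a perfect complex is the obstruction to lifting its determinant. Since
$H^1(M,\OO)=0$, a line bundle on $M$ has at most one extension to a
given deformation of $M$ over an Artinian ring.

\begin{prop}\label{prop:deform}
The homomorphism $B_0\to A_0$ lifts to a homomorphism $B_R\to A$ of
smooth and proper dg $R$-algebras. The Serre functor of $A$ is $[2]$,
and $A\otimes_{B_R}A\cong A\oplus A[2]$ as bimodules.
\end{prop}

\begin{proof}
Choose a semifree model of $B_R$, and a model of $A_0$ obtained from
$B_0$ by semifreely adjoining a set $\Sigma$ of generators. Let
$R''\to R'$ be a map of Artinian quotients of $R$ with kernel $k$.
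Suppose that the differential of $A_0$ has been lifted to a
differential on $A'=B_{R'}\langle\Sigma\rangle$ extending that of
$B_{R'}$. The complex $A'$ consists of free modules and its reduction
has finite dimensional cohomology, so it is homotopy equivalent to a
finite free complex.

Lift the differential to a derivation $d$ of
$B_{R''}\langle\Sigma\rangle$ extending the differential of $B_{R''}$.
Then $d^2$ is a closed derivation of $A_0$ of degree $2$ that vanishes
on $B_0$. We can correct $d$ to a differential exactly when the class
\[
o=[d^2]\in\Ext^2_{A_0^e}(\Omega,A_0)=\HH^0(A_0)=k
\]
vanishes. Here $A_0^e$ is the enveloping algebra, and we have used
$\Omega\cong A_0[2]$.

Choose a section of the gerbe over $R$ through a point $m\in M$, and
set $\mathcal F=\Phi\Phi^L(\OO_m)=\OO_m\otimes_{B_0}A_0$. Consider
\[
\tau\colon\Ext^2_{A_0^e}(\Omega,A_0)\to\Ext^2_{B_0^e}(A_0,A_0)\to
\Ext^2(\mathcal F,\mathcal F)\xrightarrow{\ \tr\ }H^2(M,\OO).
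\]
The first map regards a derivation as a map of $B_0$-bimodules. It is
composition with $A_0\to\Omega$, $y\mapsto y\otimes1-1\otimes y$. The
object $\Phi^L(\OO_m)$ is $I^\vee[2]$, where $I$ is the ideal of a
subscheme of length two. By \eqref{eq:rkc1}, $\mathcal F$ has rank
$-2$, and its determinant $\delta-2\cdot(\delta/2)$ is trivial.

We claim that $\tau(o)=0$. The image of $o$ in
$\Ext^2_{B_0^e}(A_0,A_0)$ is the obstruction to lifting $A'$ as a
$B$-bimodule. To see this, take a semifree bimodule resolution
$j\colon P\to A'$. Lift the graded module $P$, its differential $d_P$
and the map $j$ to $R''$. Then $dj-jd_P$ is a homotopy between $d^2j$
and $jd_P^2$, and $d_P^2$ represents the obstruction. It follows that
$\tau(o)$ is the obstruction to lifting the determinant of the
deformation $\OO_m\otimes_BA'$ of $\mathcal F$. That determinant is a
deformation of $\OO_M$, hence trivial, so it lifts.

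We claim next that $\tau\neq0$. Let $\beta\neq0$ lie in
$H^2(M,\OO)\subset\HH^2(B_0)$. It defines a map
$A_0\otimes_{B_0}B_0\otimes_{B_0}A_0\to A_0[2]$, which we restrict to
$\Omega$. The image of this class in $\Ext^2_{B_0^e}(A_0,A_0)$ is the
difference of the right and left actions of $\beta$. On $\mathcal F$,
the left action is induced by the action of $\beta$ on $\OO_m$, which
is zero. The right action is $\beta\cdot\mathrm{id}_{\mathcal F}$, with
trace $-2\beta\neq0$.

The source of $\tau$ is one dimensional, so the two claims give $o=0$.
Passing to the limit, we obtain $B_R\to A$ with $A$ perfect over $R$.
As $B_R$ is smooth and proper, $A\otimes_{B_R}A$ is perfect both over
$R$ and as an $A$-bimodule. By \eqref{eq:spherical} and
Lemma~\ref{lem:rigid}, it is $A\oplus A[2]$. Hence $A$ is a perfect
bimodule, which means that $A$ is smooth. The lemma also identifies
the $R$-linear dual of $A$ with $A[2]$.
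\end{proof}

\subsection{A second Hilbert scheme}

Put $n=H^2/2$. This is odd, and $n\geq3$ because the ample class $\xi$
has Beauville--Bogomolov square $H^2-2>0$. We view $S^{[n]}$ as the
moduli space of the sheaves $\mathcal P=I_Z\otimes\OO(H)$ with $Z$ of
length $n$. These have $\chi(\mathcal P)=2$. By \eqref{eq:rkc1},
$\Phi(\mathcal P)$ has rank $0$ and determinant $-\xi$.

\begin{prop}\label{prop:second}
There are a smooth and proper algebraic space $N$ over $R$, a class
$\alpha\in H^2(N,\mathbb G_m)$, and an $\alpha$-twisted family
$\mathcal U$ of perfect $A$-modules over $N$, such that the
endofunctor
\[
\mathcal E\longmapsto
R\Gamma\bigl(N,\RHom_A(\mathcal U,\mathcal E)\otimes\mathcal U\bigr)
\]
of $\Perf(A)$ is a sum of $n$ even shifts of the identity.
\end{prop}

\begin{proof}
By To\"en and Vaqui\'e~\cite{TV}, the simple perfect $A$-modules
without negative self-extensions form a $\mathbb G_m$-gerbe over a
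quasi-separated algebraic space $\mathcal N$, locally of finite type
over $R$. Its closed fiber contains $S^{[n]}$ as an open subspace. We
show that $\mathcal N$ is smooth over $R$ along $S^{[n]}$.

Let $\mathcal P'$ be a deformation of some $\mathcal P$ over an
Artinian $R$-algebra, and let $o\in\Ext^2(\mathcal P,\mathcal P)$ be
the obstruction to lifting it across a small extension. Then $\Phi(o)$
is the obstruction for $\Phi(\mathcal P')$. The determinant of
$\Phi(\mathcal P')$ deforms $-\xi$, so it is the inverse of the
polarization, and it lifts. Hence $\tr\Phi(o)=0$.

The line $\Ext^2(\mathcal P,\mathcal P)$ is spanned by
$\beta\cdot\mathrm{id}$, where $\beta$ generates $H^2(S,\OO)$. We
compute $\tr\Phi(\beta\cdot\mathrm{id})$ by additivity on the triangle
that defines $\Phi_2$. On $R\Gamma(\mathcal P)\otimes\OO_M$, the class
$\beta$ acts by a constant endomorphism of degree $2$, whose trace is
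zero. On $\mathcal P^{[2]}$, its trace is the trace of $\beta$ along
the double cover $\mathrm{Bl}_\Delta(S\times S)\to M$, because
$\mathcal P$ has rank one. This class pulls back to
$\beta\otimes1+1\otimes\beta\neq0$. Therefore $o=0$.

The infinitesimal neighborhoods of $S^{[n]}$ in $\mathcal N$ thus form
a compatible system of smooth and proper spaces over the Artinian
quotients of $R$. Hall and Rydh~\cite{HR} prove that proper flat
families with a quasi-finite map to $\mathcal N$ form an algebraic
stack, without assuming that $\mathcal N$ is separated. So the system
algebraizes to a smooth and proper $N$ over $R$ with a map to
$\mathcal N$. Pulling back the gerbe and the universal object gives
$\alpha$ and $\mathcal U$.

On the closed fiber, the displayed functor has kernel
$\pi_*(\mathcal I^\vee\boxtimes\mathcal I)\otimes(\OO(-H)\boxtimes\OO(H))$,
where $\pi\colon S\times S^{[n]}\times S\to S\times S$ is the
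projection. By Proposition~\ref{prop:addington}, this is a sum of $n$
even shifts of $\OO_\Delta$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\section{Admissible embeddings}\label{sec:embed}

So far our deformations are abstract smooth and proper categories.
Call a category \linedef{embeddable} if it is an admissible
subcategory of $\Db(Y)$ for some smooth projective $Y$ over $k$. We
use two facts.

First, the twisted derived category of a smooth projective variety is
embeddable, in a Severi--Brauer scheme \cite{dJ,Ber}. Second, let
$\psi$ be a perfect bimodule between two embeddable categories. Their
\linedef{gluing} along $\psi$ is the category of triples $(d_1,d_2,u)$
with $u$ a degree zero cocycle in $\psi(d_1,d_2)$. It is embeddable,
by a theorem of Orlov~\cite[Theorem~4.15]{Orl}.

\begin{lemma}\label{lem:embed}
Let $\CC$ be a smooth and proper category over $k$. Suppose that, in
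the Grothendieck group of endofunctors of $\CC$, the class of the
identity is an integral combination of classes of functors that factor
through embeddable categories. Then $\CC$ is embeddable.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the class of endofunctors that factor through an
embeddable category. We check that it is closed under cones. Let
$\su_i\colon\CC\to\mathsf D_i$ and $\sv_i\colon\mathsf D_i\to\CC$ be
functors with $\mathsf D_i$ embeddable, and let
$\eta\colon\sv_1\su_1\to\sv_2\su_2$ be a morphism. Put
$\mathsf w=\su_2\su_1^L$. Adjunction gives maps
$\mathsf w\su_1\to\su_2$ and $\sv_1\to\sv_2\mathsf w$ whose composite
$\sv_1\su_1\to\sv_2\su_2$ is $\eta$. The category of triples
$(d_1,d_2,\mathsf wd_1\to d_2)$ is a gluing. It receives the functor
$c\mapsto(\su_1c,\su_2c,\mathsf w\su_1c\to\su_2c)$, and it maps back
to $\CC$ by taking the cone of
$\sv_1d_1\to\sv_2\mathsf wd_1\to\sv_2d_2$. The composite is the cone
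of $\eta$.

So $\mathcal T$ is a triangulated subcategory. It contains the free
bimodule, which factors through $\Db(k)$, so it is dense. By
Thomason's theorem~\cite[Theorem~2.1]{Tho}, an object lies in a dense
subcategory as soon as its class comes from the Grothendieck group of
that subcategory. Hence $\mathrm{id}\cong\sv\su$ for some
$\su\colon\CC\to\mathsf D$ and $\sv\colon\mathsf D\to\CC$ with
$\mathsf D$ embeddable.

Now glue $\mathsf D$ to itself along the homotopy fiber product
\[
\psi(d_1,d_2)=\RHom(d_1,d_2)\times_{\RHom(\sv d_1,\sv d_2)}
\RHom(\su\sv d_1,d_2),
\]
in which both maps are given by applying $\sv$. The functor $\su$ maps
the bimodule $\RHom(c,c')$ to both factors of $\psi(\su c,\su c')$,
and the two maps agree after applying $\sv$. This defines a functor
$c\mapsto(\su c,\su c,(1,1))$ from $\CC$ to the gluing.

Write $\Ext^*(\su c,\su c')=G\oplus G'$, where $G=\Ext^*(c,c')$ and
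$G'$ is the kernel of $\sv$. Then $\psi(\su c,\su c')$ has cohomology
$G\oplus G'\oplus G'$. The morphism complex between the images of $c$
and $c'$ is the fiber of
\[
\RHom(\su c,\su c')^{\oplus2}\to\psi(\su c,\su c'),\qquad
(f,g)\mapsto(g-f,\;g-\su\sv f).
\]
On cohomology, this map is an isomorphism on $G'\oplus G'$ and is the
difference map $G\oplus G\to G$ on the rest. So the fiber has
cohomology the diagonal copy of $G$, and our functor is fully
faithful. Its image is admissible because $\CC$ is smooth and proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Smooth and proper dg algebras, homomorphisms between them, and perfect
bimodules descend along filtered colimits of rings \cite{Toe,TV}. The
same holds for $N$, $\alpha$ and $\mathcal U$. So all the objects and
isomorphisms of Propositions~\ref{prop:deform} and~\ref{prop:second}
are defined over a finitely generated $\OO(U)$-subalgebra
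$R_1\subset R$, over which we may also assume that $\HH^*(A)$ is free.
The scheme $U_1=\Spec R_1$ is integral. Its image in $U$ is
constructible and contains every generization of $b$, so it contains a
neighborhood $U^\circ$ of $b$.

Let $x\in U_1(k)$ and $\CC=\Perf(A_x)$. This category has Serre
functor $[2]$ and the Hochschild cohomology of a K3 surface. We show
that it is embeddable. The functor
$\Phi^L\Phi\cong\mathrm{id}\oplus\mathrm{id}[2]$ factors through
$\Db(\mathcal M_x,\theta)$, and has class $2[\mathrm{id}]$. By
Lemma~\ref{lem:embed}, it remains to obtain an odd multiple of
$[\mathrm{id}]$ in the same way.

By Chow's lemma and Gabber's theorem \cite[Theorem~2.1]{IT}, every
integral closed subspace of $N_x$ has a smooth projective alteration
of odd degree. By d\'evissage, there are an odd integer $r$ and maps
$g_i\colon Y_i\to N_x$ from smooth projective varieties such that
\[
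r[\OO]=\sum\pm[g_{i*}\OO_{Y_i}]\quad\text{in }G_0(N_x)=K_0(N_x).
\]
Insert both sides as an additional tensor factor in the functor of
Proposition~\ref{prop:second}. The left side gives $rn[\mathrm{id}]$.
By the projection formula, the terms on the right give functors that
factor through the categories $\Db(Y_i,g_i^*\alpha)$. Since $rn$ is
odd, $\CC$ is embeddable. So it is a noncommutative K3 surface.

It remains to compute $\Ht(\CC)$. The rational cohomology of the gerbe
is that of $\mathcal M$. So the kernel of $\Phi\Phi^L$ acts on the
lisse sheaf on $U_1$ with fibers
$\bigoplus_iH^{2i}(\mathcal M_x,\Q_\ell(i))$. Let $\mathcal V$ be the
image of this endomorphism. Since $\Phi^L\Phi$ acts on $\Ht(\CC)$ as
multiplication by $2$, the functor $\Phi$ identifies $\Ht(\CC)$ with
$\mathcal V_x$. This is Galois equivariant over any finite field over
which $\CC$, its embedding and $\Phi$ are defined.

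At the point of $U_1$ given by the closed point of $\Spec R$, the
formulas \eqref{eq:rkc1}, read in cohomology, show that the projection
of $\mathcal V$ to
\[
H^0(M)\oplus H^2(M)(1)=\Q_\ell\oplus H^2(S,\Q_\ell(1))\oplus\Q_\ell\delta
\]
is an isomorphism. As $U_1$ is connected, the projection to
$H^0\oplus H^2(1)$ is an isomorphism at $x$ as well.
\end{proof}

\section{Honda--Tate for noncommutative K3 surfaces}\label{sec:honda}

We now assume $p\geq5$. Let $\Lambda_{K3}$ be the K3 lattice and put
$\Lambda=(\Lambda_{K3}\oplus\langle-2\rangle)\otimes\Q$. For a
positive integer $D$, define the rational quadratic space $V_D$ by
\[
V_D\oplus\langle2D\rangle\cong\Lambda.
\]
It has signature $(2,20)$ and determinant $D$ modulo squares.

\subsection{The Shimura variety}

Suppose $p\nmid D$, so that $V_D$ has a lattice that is self-dual at
$p$. Let $\mathscr S$ be the fiber over $k$ of the integral canonical
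model of the $\mathrm{GSpin}(V_D)$ Shimura variety, with hyperspecial
level at $p$ and small level away from $p$. It is of Hodge type, its
adjoint group is $\Q$-simple, and it carries a lisse sheaf
$\mathbf V_\ell$ attached to $V_D$. We use the following three
results.

\begin{enumerate}
\item[(A)] Let $(M,\xi)$ be a primitively polarized variety of
$K3^{[2]}$-type over $k$, where $\xi$ has Beauville--Bogomolov square
$2Dc^2$ prime to $p$. Then $(M,\xi)$ is a fiber of a polarized family
$\mathcal M\to U$ with an \'etale period map
$\rho\colon U\to\mathscr S$. The sheaf $\rho^*\mathbf V_\ell$ is the
primitive part of the relative $H^2(\Q_\ell(1))$, compatibly with
Frobenius over a finite field of definition. See
Yang~\cite[Section~3]{Yan}, and also \cite{Cha}.

\item[(B)] The closure of every Newton stratum of $\mathscr S$
contains the basic (that is, supersingular) stratum. See
Hamacher~\cite{Ham}.

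\item[(C)] Every isogeny class in $\mathscr S(k)$ is Zariski dense in
its Newton stratum. See D'Addezio and van
Hoften~\cite[Sections~1.1--1.2]{DvH}.
\end{enumerate}

Isogenies in (C) preserve the tensors that define the group. So
$\mathbf V_\ell$ has isomorphic fibers at isogenous points, as Galois
modules over a large enough finite field.

In (A), being of $K3^{[2]}$-type means lifting, with a primitive
polarization, to a variety of that type with the same Hodge numbers.
This holds for $(S^{[2]},H-\delta)$. Indeed, $(S,H)$ lifts by
Deligne's theorem, and for odd $p$ the Hodge cohomology of $S^{[2]}$
is the invariant part of that of $\mathrm{Bl}_\Delta(S\times S)$.

\begin{lemma}\label{lem:base}
For every positive integer $D$ there are a supersingular K3 surface
$S$ over $k$ and a class $H$ such that $H-\delta$ is ample and
$H^2-2=2Dc^2$, with $c$ even and prime to $p$.
\end{lemma}

\begin{proof}
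Let $S$ be the Kummer surface of the square of a supersingular
elliptic curve. It has an elliptic fibration with fiber class $f$ and
a section $\sigma$. Let $H_0$ be ample and put $s=H_0\cdot f$. For
large $m$, the class $mH_0+\sigma-\delta$ is ample, because $-\delta$
is ample relative to $S^{(2)}$. As $f$ is nef, $H-\delta$ is then
ample for $H=mH_0+\sigma+jf$ and all $j\geq0$. Put $e=ms+1$. The
values of $H^2/2$ include all large integers congruent modulo $e$ to
\[
u=(\sigma-H_0/s)^2/2,
\]
a rational number that does not depend on $m$.

By Dirichlet's theorem and quadratic reciprocity, we can choose $m$ so
that $e$ is a prime greater than $p$ modulo which $(u-1)/D$ is a
square. Now take $c$ large, even and prime to $p$, with
$1+Dc^2\equiv u\pmod e$.
\end{proof}

\subsection{A point with the given Frobenius}

Let $P=Q^e$ be as in Theorem~\ref{thm:honda} and let $\gamma$ be a
reciprocal root. Then $\Q(\gamma)$ is a CM field with
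$\bar\gamma=\gamma^{-1}$. It has a unique place at which $\gamma$ has
negative valuation, and this place is split over the real subfield.

As in \cite{Tae}, choose a totally real extension of degree $e$ of the
real subfield in which the place below has a single extension. The
compositum with $\Q(\gamma)$ is a CM field $E$ of degree $\deg P$,
with real subfield $E_0$, and $\det(1-T\gamma\mid E)=P$. The field $E$
has a unique place $w$ at which $\gamma$ has negative valuation. We
have $w\neq\bar w$ and $[E_w:\Q_p]=h$. For $\lambda\in E_0^\times$,
let $E_\lambda$ denote $E$ with the form
$\tr_{E/\Q}(\lambda x\bar y)$.

\begin{lemma}\label{lem:form}
There are a positive integer $D$ prime to $p$ and
$\lambda\in E_0^\times$ such that $E_\lambda$ has signature
$(2,\deg P-2)$ and embeds isometrically in $V_D$.
\end{lemma}

\begin{proof}
Suppose first that $\deg P\leq20$, and take any $\lambda$ giving the
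required signature. Since the codimension is at least $3$, the
Hasse--Minkowski theorem embeds $E_\lambda$ in $\Lambda$. The
complement has rank at least $3$ and a positive direction. A form of
rank at least $3$ over $\Q_p$ misses at most one square class, so it
represents a unit. By weak approximation, the complement represents a
positive rational $p$-adic unit, and hence represents $2D$ for some
$D$ prime to $p$. Witt cancellation gives $E_\lambda\subset V_D$.

Suppose now that $\deg P=22$. Let $D$ be the squarefree part of the
positive rational number $P(1)P(-1)$. It is prime to $p$ by
hypothesis. Every $E_\lambda$ has determinant $D$ modulo squares,
because $\gamma$ is an isometry without the eigenvalues $\pm1$.

By Bayer-Fluckiger~\cite[Corollary~4.0.3 and Proposition~1.3.1]{Bay},
a rational quadratic space of dimension $[E:\Q]$ is of the form
$E_\lambda$ if three conditions hold. Its determinant must be that of
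the $E_\lambda$; both entries of its signature must be even; and it
must be hyperbolic at every prime $l$ above which all places of $E_0$
split in $E$. The first two conditions hold for $V_D$. At a prime $l$
as in the third, $E_\lambda$ is hyperbolic of rank $22$, so $-D$ is a
square in $\Q_l$. Then $\langle2D\rangle\cong\langle-2\rangle$ over
$\Q_l$, and $V_D\otimes\Q_l\cong\Lambda_{K3}\otimes\Q_l$ is
hyperbolic.
\end{proof}

\begin{lemma}\label{lem:CM}
For this $D$, there is a point $y\in\mathscr S(k)$, defined over some
$\F_{q^m}$, with
$\det(1-TF\mid\mathbf V_{\ell,y})=P^{(m)}(T)(1-T)^{22-\deg P}$.
\end{lemma}

\begin{proof}
This is Taelman's computation, carried out on the Shimura variety. Let
$\epsilon\colon E\to\C$ be an embedding with $\epsilon(\lambda)>0$.
Give $V_D$ the Hodge structure whose $(1,-1)$-part is the
$\epsilon$-eigenline of $E_\lambda\otimes\C$. Its Mumford--Tate group
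lies in the norm one torus of $E$, which acts trivially on
$E_\lambda^\perp$. So it defines a special point. Reduce this point at
a prime of $\overline\Q$ that induces $w$ on $\epsilon(E)$. This is
possible because abelian varieties with complex multiplication have
potentially good reduction. Call the reduction $y$.

Over a large enough $\F_{q^m}$, the Shimura--Taniyama theorem says
that Frobenius acts trivially on $E_\lambda^\perp$, and on $E_\lambda$
by an element $\pi\in E$ with $\pi\bar\pi=1$. This element is a unit
away from $p$. Up to an overall sign, its valuation at a place above
$p$ is $v_p(q^m)$ times the average Hodge weight of the embeddings
that induce this place. The weights are $1$ at $\epsilon$, $-1$ at
$\bar\epsilon$, and $0$ elsewhere. So $\pi$ has valuation $\pm am/h$
at $w$, the opposite valuation at $\bar w$, and is a unit at all other
places.

For a suitable sign, $\pi\gamma^{\pm m}$ is therefore a unit all of
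whose conjugates have absolute value $1$. It is a root of unity, and
it becomes $1$ when we replace $m$ by a multiple. The formula follows,
since $\gamma$ and $\gamma^{-1}$ are conjugate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:honda}}

Take $D$ and $y$ from Lemmas~\ref{lem:form} and~\ref{lem:CM}, and then
$(S,H)$ from Lemma~\ref{lem:base}. Since $c$ is even, we have
$H^2\equiv2\pmod4$. Apply (A) to $(S^{[2]},H-\delta)$, and apply
Theorem~\ref{thm:family} to the resulting family $\mathcal M\to U$.

The set $\rho(U^\circ)$ is open in $\mathscr S$, and it contains the
supersingular point $\rho(b)$. By (B), it meets the Newton stratum of
$y$. By (C), it contains a point $\rho(x)$ isogenous to $y$, with
$x\in U^\circ(k)$. Let $\CC$ be the noncommutative K3 surface attached
to $x$. Splitting off the polarization, we find that over a large
enough $\F_{q^m}$,
\[
\Ht(\CC)\cong\Q_\ell\oplus H^2(\mathcal M_x,\Q_\ell(1))
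\cong\Q_\ell^2\oplus\mathbf V_{\ell,\rho(x)}
\cong\Q_\ell^2\oplus\mathbf V_{\ell,y}.
\]
So $\CC$ is an $\ell$-adic noncommutative K3 surface, and
Lemma~\ref{lem:CM} gives its Weil polynomial. \qed

\begin{cor}\label{cor:heights}
Let $p\geq5$, let $K$ be an imaginary quadratic field in which $p$
splits, and let $1\leq h\leq11$. Over some finite field of
characteristic $p$ there is a purely transcendental noncommutative K3
surface $\CC$ of height $h$ with
$\Q(\sqrt{-L_\CC(1)L_\CC(-1)})=K$. It is not Fourier--Mukai equivalent
to a twisted K3 surface over any finite extension.
\end{cor}

\begin{proof}
Choose a totally real field $E_0$ of degree $11$ with a place of local
degree $h$ above $p$. Let $w$ be a prime of $E=E_0K$ above that place,
let $\varpi$ generate a positive power of $w$, and put
$\gamma=\bar\varpi/\varpi$. Then $P=\det(1-T\gamma\mid E)$ is a
Taelman polynomial of degree $22$ and height $h$ over $\F_q$, where
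$q=N_{E/\Q}(\varpi)$. If $K=\Q(\sqrt{-D})$, the forms $E_\lambda$ have
determinant $D$ modulo squares, and so every $P^{(m)}(1)P^{(m)}(-1)$
lies in this square class. Now apply Theorem~\ref{thm:honda}.

For the last assertion, the Mukai realization of a twisted K3 surface
is that of the underlying surface \cite{AP}. It has a trivial summand
of rank $3$, while $\Ht(\CC)$ has only two Frobenius eigenvalues that
are roots of unity.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:honda} also realizes each of its
polynomials, after a finite extension, on the primitive second
cohomology of a fourfold of $K3^{[2]}$-type, namely $\mathcal M_x$.
\end{remark}

\begin{remark}
The hypotheses that $p\geq5$ and that $v_p(P(1)P(-1))$ is even are
used only to apply (A)--(C). Theorem~\ref{thm:family} holds for $p=3$,
and for polarizations of degree divisible by $p$. The main obstacle to
taking $m=1$ by this method is that $\rho(U^\circ)$ is only an open
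subset of $\mathscr S$. An isogeny class meets it, but possibly not in
a point over $\F_q$.
\end{remark}

\end{document}
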